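# The finite simple groups determined by their order and prime graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khosravi, Kondrat'ev and Shi asked which finite simple groups are determined, among all finite groups, by their order and their prime graph. We answer this question. Apart from alternating groups, the only exceptions are $U_4(2)$ and the pairs $S_{2n}(q)$, $O_{2n+1}(q)$ with $q$ odd and $n\ge3$. For alternating groups we give an exact arithmetic criterion.

## 1. Introduction

All groups are finite, and simple groups are nonabelian. Let $\pi(G)$ be the set of prime divisors of $|G|$. The *prime graph* $\Gamma(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are adjacent if $G$ has an element of order $rs$.

Shi conjectured that a simple group is determined by its order and its set of element orders. Vasil'ev, Grechkoseeva and Mazurov completed the proof in 2009 [VGM]. Recognition by element orders alone, towards which [YGV] was a step, was settled in 2026 [GSV].

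The prime graph retains only the element orders that are primes or products of two distinct primes. Call a simple group $L$ *characterized* if $|G|=|L|$ and $\Gamma(G)=\Gamma(L)$ imply $G\cong L$. The following problem was posed by Khosravi [Kh, Question 4.2], by Kondrat'ev, and by Shi; see [Ma, §3].

**Problem.** Which simple groups are characterized?

**Previous results.** The most general result I know is due to Kovalchuk (December 2026): $L$ is characterized if $\Gamma(L)$ has at least three connected components [Ko]. It builds on [MPS], among other papers. The answer was also known for many families with two components, for groups whose prime divisors are at most 29 [MM], and for some special groups with connected graph. The known exceptions were those in (i)–(iii) below and certain alternating groups, such as $A_{125}$ [MK, Mo]. The general case, in particular that of classical groups with connected prime graph, was open.

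**Theorem 1.** *Let $L$ be a simple group and let $G$ be a group with $|G|=|L|$ and $\Gamma(G)=\Gamma(L)$. Then $G\cong L$, or one of the following holds.*

(i) *$\{G,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$, with $q$ odd and $n\ge3$.*

(ii) *$L=U_4(2)$ and $G$ is the 2-Frobenius group $(2^4\times3^4){:}5{:}4$.*

(iii) *$L=A_{10}$ and $G=J_2\times C_3$.*

(iv) *$L=A_n$ and $n$ is exceptional, as defined below.*

*None of the groups $L$ in (i)–(iv) is characterized.*

Put $\hat2=4$ and $\hat r=r$ for odd primes $r$. Then $r,s$ are adjacent in $\Gamma(A_n)$ exactly when $\hat r+\hat s\le n$. Let $P$ be the largest prime not exceeding $n$. Call $n\ge31$ *exceptional* if there is $t$ with $P\le t<n$ such that

* **(E1)** every prime $s$ dividing $n!/t!$ satisfies $\hat s\le n-P$;
* **(E2)** no two distinct primes $r,s$, both coprime to $n!/t!$, satisfy $t<\hat r+\hat s\le n$.

**Theorem 2.** *An odd $n\ge31$ is exceptional if and only if $n-4$ is not prime and every prime divisor of $n$ is at most $n-P$. An even exceptional $n$ has at most one representation as a sum of two distinct primes.*

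The least odd exceptional number is 125. Whether any even number is exceptional is a question of Goldbach type, which we do not address.

**What is new.** We prove Theorem 1 for all classical groups other than $L_2(q)$, $L_3(q)$, $U_3(q)$, $S_4(q)$, for all exceptional groups other than the Suzuki and Ree groups, and for the alternating groups. The omitted families, the sporadic groups, and the groups whose prime divisors are at most 29 are quoted from the literature.

The proof uses the classification of finite simple groups. Its main point is that $|G|$ bounds the dimensions of the chief factors of $G$ logarithmically, while a missing edge of $\Gamma(G)$ forces the simple section of $G$ to act on them. We then identify that section by Artin's order invariants, as developed in [KLST].

## 2. Tools

We write $m_r$ for the $r$-part of $m$. Let $\mathrm{Lie}(p)$ be the class of simple groups of Lie type in characteristic $p$. The Tits group is counted as sporadic. The groups $S_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are regarded only as $L_2(9)$, $U_3(3)$, $L_2(8)$.

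We quote three sets of results.

**(Q1) Known cases.** The following groups are characterized:

* the sporadic groups and the Suzuki and Ree groups [Ch];
* $L_2(q)$ [ZS];
* $L_3(q)$, and $U_3(q)$ for $q>5$ [IAK];
* $S_4(q)$ for $q>5$ [IK];
* every simple group whose prime divisors are at most 29, except $A_{10}$, $U_4(2)$, $S_6(3)$, $O_7(3)$ [MM].

These papers use either the order components, or the order and the vertex degrees. Both are determined by $|G|$ and $\Gamma(G)$. For each of the four exceptions there are exactly two groups with the given order and vertex degrees [MM], namely those in Theorem 1(i)–(iii).

**(Q2) Vasil'ev's theorem** [V], as stated in [Ma, §4]. Let $G$ be nonsolvable, with solvable radical $K$, and suppose that some odd prime of $\pi(G)$ is nonadjacent to 2. Then $S\le\bar G=G/K\le\operatorname{Aut}S$ for a simple group $S$. Put $\Theta=\bar G/S$.

(a) At most one prime in any coclique of size at least 3 divides $|K||\Theta|$.

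(b) Either no odd prime nonadjacent to 2 divides $|K||\Theta|$, or $S$ is $A_7$ or $L_2(u)$ with $u$ odd. In the latter case, cocliques of $\Gamma(G)$ have size at most 4.

Also, the prime graph of a solvable group has no coclique of size 3 [Lu, Proposition 1].

**(Q3) Sylow orders** [KLST, §3]. In $X\in\mathrm{Lie}(v)$ the Sylow $v$-subgroups are the largest Sylow subgroups. The exceptions are $L_2(v)$ with $v$ a Mersenne prime, $L_2(2^k)$ with $2^k+1$ a Fermat prime, $L_2(8)$, $U_3(3)$ and $U_4(2)$. In all cases $|X|_p<\frac43|X|_v$ for $p\ne v$.

The first lemma is the standard Frattini argument of the subject.

**Lemma 1.** *Let $M\trianglelefteq G$, and let $r,s$ be distinct nonadjacent primes. Then $|G:M|_r$ divides $|M|_s-1$. If $r$ is odd and $s\in\pi(M)$, then the Sylow $r$-subgroups of $G/M$ are cyclic.*

*Proof.* Let $Q$ be a Sylow $s$-subgroup of $M$, and let $R$ be a Sylow $r$-subgroup of $N_G(Q)$. Since $G=MN_G(Q)$, the group $R$ maps onto a Sylow $r$-subgroup of $G/M$. It acts semiregularly on $Q\setminus\{1\}$, which gives both assertions. ∎

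**Lemma 2.** *In the setting of (Q2), suppose that $s\in\pi(K)$ is nonadjacent to some $r\in\pi(S)\setminus\{s\}$. Write $|K|_s=s^b$. Then $S$ is a composition factor of a subgroup of $GL_b(s)$, and $|S|_p<|K|_s^2$ for every prime $p\neq s$.*

*Proof.* Let $V=X/Y$ be an $s$-chief factor of $G$ with $X\le K$. If $S$ were a composition factor of $C_G(V)$, then $G/Y$ would have an element of order $rs$. So $S$ is a composition factor of $G/C_G(V)\le GL(V)$. A $p$-subgroup of $GL(V)$ is nilpotent and completely reducible, so its order is less than $|V|^2$ by [W]. ∎

**Lemma 3.** *Let a simple group $S\notin\mathrm{Lie}(p)$ be a composition factor of a subgroup of $GL_b(p)$.*

(a) *Every prime divisor of $|\operatorname{Aut}S|$ is at most $\max(19,2b+1)$.*

(b) *Let $b\ge6$, and let $r,r'$ be odd primes, possibly equal, whose Sylow subgroups in $S$ are cyclic. If $S$ has an element of order $rr'$, then $rr'\le3b+3$.*

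*Proof.* We may assume $b\ge6$. A prime dividing $|\operatorname{Aut}S|$ but not $|S|$ is the order of a field automorphism. By Zsigmondy's theorem it is smaller than some prime of $\pi(S)$. So in (a) only $\pi(S)$ matters.

By Feit and Tits [FT], either $S$ has a nontrivial projective representation of degree at most $b$ in characteristic $p$, or $S$ embeds in $Sp_{2m}(2)$ with $2^m\le b$. Element orders in $Sp_{2m}(2)$ are at most $2^{m+1}$ [GMPS], so we may assume the former.

If $S=A_m$, then $m\le\max(8,b+2)$ [KL, 5.3.7], which gives (a). Part (b) is vacuous, since $r,r'>m/2$. For the 26 sporadic groups, compare the degree bounds of [KL, 5.3.8] with the element orders in [At].

For $S$ of Lie type we use the Landazuri–Seitz bounds [KL, Table 5.3.A]. The exceptions in that table, together with ${}^3D_4(2)$ and the Tits group, have prime divisors at most 17 and odd element orders at most 21. For the other classical groups, the assertions follow from the table below, whose third column comes from [GMPS].

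| $S$ | $b\ge$ | element orders $\le$ | primes $\le$ |
|---|---|---|---|
| $L_2(u)$, $u$ odd | $(u-1)/2$ | $u$ | same |
| other $L_m(u)$ | $u^{m-1}-1$ | $(u^m-1)/(u-1)$ | same |
| $U_m(u)$ | $(u^m-u)/(u+1)$ | $u^{m-1}+2u$ | $(u^m+1)/(u+1)$ |
| $S_{2m}(u)$, $u$ odd, $m\ge2$ | $(u^m-1)/2$ | $u^{m+1}/(u-1)$ | $(u^m+1)/2$ |
| other $S_{2m}(u)$, $O_{2m+1}(u)$, $O^\pm_{2m}(u)$ | $u^m$ | $2u^m$ | same |

For the other exceptional groups, the characteristic and the orders of the maximal tori are at most $2b+1$. Their Sylow subgroups in the defining characteristic are not cyclic. This gives (a) and (b). ∎

## 3. Generic groups of Lie type

Let $X\in\mathrm{Lie}(p)$ be defined over the field of order $q=p^f$. Its order is $d^{-1}q^N\prod_i\Phi_i(q)^{m_i}$, where $d$ is the order of the group of outer diagonal automorphisms. Let $h>h'$ be the two largest indices with $m_i>0$. Put
$$a=Nf,\qquad \alpha=hf,\qquad \beta=h'f,\qquad \rho=\frac{2a}{\alpha},\qquad \kappa=\frac{\alpha}{\alpha-\beta}.$$
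The following table gives these invariants and a set of indices $I$. In it, $m^*$ is $2m$, $m/2$ or $m$ according as $m$ is odd, $m\equiv2\pmod4$, or $4\mid m$. We treat $U_4$ as $O_6^-$.

| Type | $N$ | $h$ | $h'$ | $\rho$ | $\kappa$ | $I$ |
|---|---|---|---|---|---|---|
| $L_n$ | $\binom n2$ | $n$ | $n-1$ | $n-1$ | $n$ | $n-1,\ n$ |
| $O^-_{2n}$, $n\ge3$ | $n(n-1)$ | $2n$ | $2n-2$ | $n-1$ | $n$ | $2n-2,\ 2n$ |
| $U_n$, $n$ odd | $\binom n2$ | $2n$ | $2n-4$ | $\frac{n-1}2$ | $\frac n2$ | $(n-1)^*,\ n^*$ |
| $U_n$, $n\ge6$ even | $\binom n2$ | $2n-2$ | $2n-6$ | $\frac n2$ | $\frac{n-1}2$ | $(n-1)^*,\ n^*$ |
| $S_{2n}$, $O_{2n+1}$, $n\ge2$ | $n^2$ | $2n$ | $2n-2$ | $n$ | $n$ | $2n$, and $n$ if odd |
| $O^+_{2n}$, $n\ge4$ | $n(n-1)$ | $2n-2$ | $2n-4$ | $n$ | $n-1$ | $2n-2$, and the odd one of $n-1,n$ |
| ${}^2B_2$ | 2 | 4 | 1 | 1 | 4/3 | |
| ${}^2G_2$ | 3 | 6 | 2 | 1 | 3/2 | |
| ${}^2F_4$ | 12 | 12 | 6 | 2 | 2 | |
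| $G_2$ | 6 | 6 | 3 | 2 | 2 | 3, 6 |
| ${}^3D_4$ | 12 | 12 | 6 | 2 | 2 | 12 |
| $F_4$ | 24 | 12 | 8 | 4 | 3 | 8, 12 |
| ${}^2E_6$ | 36 | 18 | 12 | 4 | 3 | 8, 12, 18 |
| $E_6$ | 36 | 12 | 9 | 6 | 4 | 8, 9, 12 |
| $E_7$ | 63 | 18 | 14 | 7 | 9/2 | 14, 18 |
| $E_8$ | 120 | 30 | 24 | 8 | 5 | 24, 30 |

Note that $\rho$ is always an integer and $m_h=1$. Also $\kappa\le\rho+1$, with equality only in the first two rows.

Let $Z_e$ be the set of primes modulo which $p$ has order $e$. These primes are congruent to 1 modulo $e$. By Zsigmondy's theorem, $Z_e\ne\emptyset$ for $e\ge3$ unless $(p,e)=(2,6)$. The order formula gives
$$Z_e\cap\pi(X)\neq\emptyset\ \Longrightarrow\ e=\alpha\ \text{ or }\ e\le\max(\beta,\alpha/2).\tag{1}$$
Let $R_i\supseteq Z_{if}$ be the set of primes modulo which $q$ has order $i$. We write $r_i$ for an element of $R_i$, and $k_i$ for the $R_i$-part of $q^i-1$. Thus $k_3k_6$ equals $q^4+q^2+1$ or a third of it.

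Call a simple group $L$ of Lie type *generic* if the following hold:

* it is not of type $L_2$, $L_3$, $U_3$, $S_4$, ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$;
* its order has a prime divisor greater than 29;
* it is not one of
$$L_5(2),\ L_6(2),\ L_7(2),\ O_{10}^+(2),\ O^+_{12}(2),\ S_{10}(2),\ S_{12}(2).\tag{2}$$

The second condition excludes $L_4(q)$, $U_4(q)$, $S_6(q)$, $O_7(q)$, $O_8^+(q)$ and $G_2(q)$ for $q\le4$. It also excludes $U_4(5)$, $U_5(2)$, $U_6(2)$, $S_8(2)$, $O_8^-(2)$ and ${}^3D_4(2)$; see [Z].

Let $L$ be generic, and let $\ell$ be the rank of the ambient algebraic group. Inspection gives the following.

**(G1)** We have $N\ge\max(6,2\ell)$, $\rho\ge2$, $\alpha\ge4$ and $\beta\ge\max(3,\alpha/2)$. Also $|L|<q^{2N+\ell}\le p^{5a/2}$.

**(G2)** If $p=2$, then $\beta\ge7$ and $a\ge13$. Hence $Z_e\neq\emptyset$ for all $e\ge\beta$, whatever $p$ is. Also $R_i\ne\emptyset$ for all $i\in I$.

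All statements about adjacency in $\Gamma(L)$ are instances of the criterion of Vasil'ev and Vdovin [VV]. The main ones are these, where $\Pi=\bigcup_{i\in I}R_i$.

**(G3)** The graph $\Gamma(L)$ has a coclique of size 3 and an odd vertex nonadjacent to 2. Every set $\{p\}\cup\{r_i:i\in I\}$ is a coclique. The set $R_h$ is a clique contained in $\Pi$, and $r_h$ is nonadjacent to $r_{h'}$. In types $S_{2n}$, $O_{2n+1}$ and $O_{2n}^+$, every neighbour of $r_h$ divides $(q^{h/2}+1)(q+1)$.

## 4. Proof of Theorem 1 for generic groups

Let $L$ be generic, with $|G|=|L|$ and $\Gamma(G)=\Gamma(L)$. By (G3), $G$ is nonsolvable and (Q2) applies. Thus
$$|L|=|K|\,|S|\,|\Theta|.$$
The unadorned symbols $a,\alpha,\beta,\rho,\kappa$ refer to $L$.

### Step 1. If $p$ divides $|K||\Theta|$, then no prime of $\Pi$ does.

If $|I|\ge2$, this follows from (Q2a). Otherwise $L$ is ${}^3D_4(q)$, or $S_{2n}(q)$ or $O_{2n+1}(q)$ with $n$ even. Then every $r\in\Pi$ is nonadjacent to 2.

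By (Q2b), we may assume that $S$ is $A_7$ or $L_2(u)$ and that $\Gamma(L)$ has no coclique of size 5. Such cocliques exist for $n\ge6$, so $n=4$ or $L={}^3D_4(q)$. In particular $q\ge3$.

Let $r\in\Pi$. If $r$ divides $|\Theta|$, then $\bar G$ contains a field automorphism of order $r$. It centralizes an involution, a contradiction.

If $r$ divides $|K|$, apply (Q2a) and Lemma 1 to the cocliques $\{r_3,r_4,r_6,r\}$ when $n=4$, and $\{r_3,r_6,r\}$ when $L={}^3D_4(q)$. We find that $k_3k_4^2k_6$ or $k_3^2k_6^2$, respectively, divides $|K|_r-1$. Both numbers exceed $q^4$, whereas $|K|_r-1\le q^4$.

### Step 2. The $p$-part of $K$.

Write $|K|_p=p^b$. We claim that $\alpha\mid b$, and that if $b>0$, then one of the following holds:

* **(A)** $L$ is $S_{2n}(q)$ or $O_{2n+1}(q)$, or $L$ is $O^+_{2n}(q)$ with $n$ even;
* **(B)** $L$ has type $G_2$, ${}^3D_4$, $F_4$ or $E_8$, and $b=a$.

Let $b>0$. By Step 1 and Lemma 1, every prime of $\Pi$ divides $p^b-1$. So $if\mid b$ for each $i\in I$ with $Z_{if}\neq\emptyset$. The set $Z_{if}$ is empty only when $i=3$ and $L$ is $U_6(4)$ or $U_7(4)$. There $7\in R_3$ gives $3\mid b$, and the other index gives $2\mid b$, so again $if\mid b$.

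Hence $f\operatorname{lcm}(I)$ divides $b$, and $b\le Nf$. By the table, $\operatorname{lcm}(I)=N$ for the types in (B), and $\operatorname{lcm}(I)=2N$ for all types outside (A) and (B). Since $h\in I$, the claim follows.

### Step 3. If $b=0$, then $S\in\mathrm{Lie}(p)$.

Here $|\bar G|_p=p^a$, so (G1) gives
$$|\bar G|<|\bar G|_p^{5/2}.\tag{3}$$

Suppose $S=A_m$. The lower bounds on $a$ in (G1) and (G2) give $m\ge15$. Then $|\bar G|_p^{5/2}\le2^{5(m-1)/2}<m!/2$, contrary to (3).

Suppose $S$ is sporadic. By [At], (3) holds only when $p=2$ and $\bar G$ is $M_{22}.2$, ${}^2F_4(2)'$ or ${}^2F_4(2)$. Then $a\le12$, contrary to (G2).

Suppose $S\in\mathrm{Lie}(v)$ with $v\ne p$, and put $M=|L|_v$. The standard formula for $|\operatorname{Out}S|$ gives $|\operatorname{Out}S|_p\le\frac43\log_2|S|_v$. Together with (Q3), this gives
$$q^N=|S|_p|\Theta|_p<2M\log_2M.\tag{4}$$
A Sylow $v$-subgroup of $L$ normalizes a maximal torus [SS, II.5.19]. So $M\le(q+1)^\ell|W|_v$, where $W$ is the Weyl group of the ambient algebraic group.

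This bound contradicts (4) for every generic $L$ except $L_4(5)$. The tightest cases are the following.

| $L$ | $M\le$ | $2M\log_2M\le$ | $q^N$ |
|---|---|---|---|
| $U_4(7)$ | $2^{12}$ | 98304 | 117649 |
| $U_5(3)$ | $2^{11}$ | 45056 | 59049 |
| $O_8^-(3)$, ${}^3D_4(3)$ | $2^{14}$ | 458752 | 531441 |

Finally, $|L_4(5)|=2^7\cdot3^2\cdot5^6\cdot13\cdot31$. So $M\le2^7$ in that case, and (4) fails again.

### Step 4. If $b>0$, then $S\in\mathrm{Lie}(p)$.

Suppose not. By Step 2, $\alpha$ is even, $6\le\alpha\le b$, and $\rho\le\alpha/2+1\le2\alpha/3$. By Step 1 and Lemma 1, the primes of $\Pi$ do not divide $|K||\Theta|$ and have cyclic Sylow subgroups in $G$. By Lemma 2, we may apply Lemma 3 to $S$, $p$ and $b$.

Let $z$ be the $Z_\alpha$-part of $p^\alpha-1$. Suppose $z$ is not prime. Since $Z_\alpha$ is a clique with cyclic Sylow subgroups, $S$ has an element of order $rr'$ with $r,r'\in Z_\alpha$, possibly equal. Lemma 3(b) gives
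$$(\alpha+1)^2\le rr'\le3b+3\le\tfrac32\rho\alpha+3\le\alpha^2+3,$$
which is false. So $z=r$ is prime, and Lemma 3(a) gives
$$r\le\max(19,2b+1)\le\alpha^2/2+\alpha+1.\tag{5}$$

The quotient $\Phi_\alpha(p)/z$ is 1 or a prime divisor of $\alpha$, and $\Phi_\alpha(p)>p^{\varphi(\alpha)}/4$. So (5) implies $p^{\varphi(\alpha)}<2\alpha^3$, which forces $\alpha\le60$. Evaluating $z$ for the finitely many remaining pairs leaves the following.

| $p$ | $\alpha$ | corresponding $r$ |
|---|---|---|
| 2 | 8, 10, 12, 14, 18, 20, 24, 30 | 17, 11, 13, 43, 19, 41, 241, 331 |
| 3 | 6, 8, 10, 12 | 7, 41, 61, 73 |
| 5 | 6 | 7 |

*Case $p=5$.* Here $b\le12$ and $31\in\Pi$, contrary to Lemma 3(a).

*Case $p=3$.*

* If $\alpha=6$, then $L$ is not generic.
* If $\alpha=8$, then $b\le16$, contrary to (5).
* If $\alpha=10$, then $b\le30$, $11\in\Pi$ and $|L|_{11}=121$. This contradicts Lemma 3(b).
* If $\alpha=12$, then (5) gives $b\ge36$. So $L$ is $S_{12}(3)$ or $O_{13}(3)$, and $b=a$. Thus $3\nmid|S|$ and $S={}^2B_2(2^k)$. Since 73 divides $|S|$, we have $9\mid k$. Then 37 divides $|S|$, but it does not divide $|L|$.

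*Case $p=2$.* Since $|S|$ is even, $b<a$ and (A) holds. If $\alpha\le12$, then $L$ is not generic. The remaining groups allowed by (5) are listed below, each with a prime $s\in\pi(L)$ greater than $\max(19,2b+1)$.

| $\alpha$ | $L$ | $b\le$ | $s$ |
|---|---|---|---|
| 14 | $S_{14}(2)$, $O^+_{16}(2)$ | 56 | 127 |
| 18 | $S_6(8)$, $O_8^+(8)$ | 18 | 73 |
| 18 | $S_{18}(2)$, $O^+_{20}(2)$ | 90 | 257 |
| 20 | $S_{20}(2)$, $S_{10}(4)$, $O^+_{12}(4)$ | 100 | 257 |
| 24 | $S_{24}(2)$ | 144 | 683 |
| 30 | $S_{30}(2)$, $O^+_{32}(2)$ | 240 | 683 |

In the first two rows $s\in\Pi$, so $s\nmid|K|$. In the other rows $|L|_s=s$, the prime $s$ is nonadjacent to $r$, and $r\nmid s-1$. So $s\nmid|K|$ by Lemma 1. In every row $s$ therefore divides $|\operatorname{Aut}S|$, contrary to Lemma 3(a).

### Step 5. The invariants of $S$.

We now know that $S\in\mathrm{Lie}(p)$. Mark its invariants with the subscript $S$. Since $\pi(S)\subseteq\pi(L)$, (1) and (G2) give $\alpha_S\le\alpha$. A prime dividing $|\Theta|$ but not $|S|$ divides $f_S$, and $f_S\le\alpha/2$. Hence
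$$\text{every prime } s>\alpha/2 \text{ in } \pi(L)\setminus\pi(K) \text{ lies in } \pi(S).\tag{6}$$

Fix $r\in Z_\alpha$ for the rest of this section. Then $r\nmid|K|$. If $b>0$, this is Step 1. If $b=0$, then $p^a$ divides $|K|_r-1$ by Lemma 1, while $|K|_r<p^\alpha\le p^a$.

By (6), $r\in\pi(S)$. Now (1), (G1) and (G2) give
$$\alpha_S=\alpha,\qquad\beta_S\le\beta.$$

Write $|\Theta|_p=p^c$, so that $a=b+a_S+c$. Since $\alpha$ divides $2a$, $2a_S$ and $b$, it divides $2c$. If $c>0$, then $p^c\ge2^{\alpha/2}\ge\alpha$. But only field and graph automorphisms contribute to $|\operatorname{Out}S|_p$, and the table gives $|\operatorname{Out}S|_p<\alpha_S$. So $c=0$, and
$$\rho_S=\rho-2b/\alpha.\tag{7}$$

### Step 6. We have $b=0$.

Suppose $b>0$. As $p$ divides $|S|$, case (A) holds. Thus $\rho=n$ and $\rho_S\le n-2$. Take $s\in Z_\beta$. We first show that $s\nmid|K|$. Assume the contrary.

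*Suppose $h=6$.* Then $s\in R_4$ is nonadjacent to $r_3$ and $r_6$. By Step 1 and Lemma 1, $k_3k_6$ divides $|K|_s-1$. So $|K|_s$ is an odd divisor of $(q^2+1)^2$ that exceeds $k_3k_6$, and $k_3k_6>(q^2+1)^2/4$. Since $3\nmid q^2+1$, this forces $|K|_s=(q^2+1)^2$. Then $k_3k_6$ divides
$$(q^2+1)^2-1-(q^4+q^2+1)=q^2-1,$$
which is too small.

*Suppose $h>6$.* Then $|K|_s\le q^{h'/2}+1<p^{\alpha/2}$. Lemma 2 gives $|S|_p<p^\alpha$, so $\rho_S=1$. By (7), $n$ is odd. Hence $L$ is $S_{2n}(q)$ or $O_{2n+1}(q)$ with $n\ge5$.

Choose $s'\in Z_{(2n-4)f}$, which exists because $L\ne S_{10}(2)$. Since $\rho_S=1$, we have $\beta_S\le\alpha/2$. By (1), neither $s$ nor $s'$ divides $|S|$. But $\{r,s,s'\}$ is a coclique, contrary to (Q2a).

Thus $s\nmid|K|$, and $s\in\pi(S)$ by (6). Since $\beta>\alpha/2$, (1) gives $\beta_S=\beta$. Therefore
$$\kappa=\kappa_S\le\rho_S+1\le n-1.$$
By the table, $L=O_{2n}^+(q)$, and $S$ is $L_{n-1}(q^2)$ or $O^-_{2n-2}(q)$.

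Choose $t\in Z_{nf}$, which exists because $L\ne O_{12}^+(2)$. Then $|L|_t=(q^n-1)_t^2$, $|S|_t=(q^n-1)_t$, and $t\nmid|\operatorname{Out}S|$. So $1<|K|_t\le q^{n/2}+1$. As $t$ is nonadjacent to $r$, Lemma 2 gives
$$q^{(n-1)(n-2)}<(q^{n/2}+1)^2.$$
This is false for $n\ge4$.

### Step 7. We have $G=S$.

Now $|S|_p=q^N$ and $\rho_S=\rho$. The Steinberg character of $S$ has degree $q^N$, so $|S|>q^{2N}$. By (G1),
$$|K|^2<q^{2\ell}\le|S|_p.$$
Lemma 2 therefore shows that
$$\text{every prime of }\pi(K)\text{ is adjacent to all other primes of }\pi(S).\tag{8}$$
Take $s\in Z_\beta$. It is nonadjacent to $r$, so $s\notin\pi(K)$. By (6), $s\in\pi(S)$.

*First let $L$ have type $G_2$ or ${}^3D_4$.* Then $r$ and $s$ have no common neighbour, so $K=1$ by (8). Also $\rho_S=2$ and $\kappa_S\le2$. Put $x=p^{\alpha/12}$. Both $L$ and $S$ are among $S_4(x^3)$, $G_2(x^2)$, ${}^3D_4(x)$, ${}^2F_4(x)$. The orders of these groups, divided by $x^{12}(x^{12}-1)$, are respectively
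$$\frac{x^6-1}{(2,p-1)}\ >\ x^4-1\ >\ \frac{x^6-1}{x^2+1}\ >\ \frac{x^4-1}{x^2+x+1}.$$
The ratio of the two middle terms lies strictly between 1 and 2. So if $S\not\cong L$, then $S={}^2F_4(x)$. In that case $|\Theta|>(x^2+x+1)/2>|\operatorname{Out}S|$, which is impossible. Hence $G=S\cong L$.

*In all other cases $\beta>\alpha/2$.* Then (1) gives $\beta_S=\beta$, so $S$ and $L$ have the same $\alpha$, $\rho$ and $\kappa$. If they lie in the same row of the table, then $|S|=|L|$. So $G=S$, and either $G\cong L$ or Theorem 1(i) holds. Different rows share the pair $(\rho,\kappa)$, with $\kappa>2$, only in the following three cases.

**(a)** *$\{L,S\}=\{L_n(x^2),O^-_{2n}(x)\}$, where $x=p^y$ and $n\ge3$.* Here
$$\frac{|L_n(x^2)|}{|O_{2n}^-(x)|}=\frac{(x^n-1)\,(4,x^n+1)}{(x^2-1)\,(n,x^2-1)}.$$
Take $t\in Z_{ny}$, or $t=7$ if $x^n=64$. Then $t$ divides $x^n-1$ but not $2y(x^2-1)$. Since $|S|$ divides $|L|$, it follows that $L=L_n(x^2)$. Also $t\nmid|\operatorname{Out}S|$, so $t\in\pi(K)$.

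The prime $s$ and all its neighbours divide $q^{n-1}-1=x^{2n-2}-1$, and $t$ does not. This contradicts (8).

**(b)** *One group has type $O_8^+$, and the other has type $F_4$ or ${}^2E_6$.* Their $s$-parts are $(p^\beta-1)_s^2$ and $(p^\beta-1)_s$ respectively. So $L$ has type $O_8^+$, and $s$ divides $|K||\Theta|$. But $s\notin\pi(K)$, and $s\nmid|\operatorname{Out}S|$ because $s>\max(3,f_S)$.

**(c)** *The types are $F_4$ and ${}^2E_6$.* A prime $t\in Z_{5\alpha/9}$ divides the order of the second group but not of the first. So $L={}^2E_6(q)$ and $t\notin\pi(S)$. By (6), $t\in\pi(K)$. But $t\in R_{10}$ is nonadjacent to $r\in R_{18}$, contrary to (8).

This proves Theorem 1 for generic groups. ∎

## 5. The seven groups in (2)

Choose primes $r,s$ as follows.

| $L$ | order | $r$ | $s$ |
|---|---|---|---|
| $L_5(2)$ | $2^{10}\cdot3^2\cdot5\cdot7\cdot31$ | 31 | 7 |
| $L_6(2)$ | $2^{15}\cdot3^4\cdot5\cdot7^2\cdot31$ | 31 | 7 |
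| $L_7(2)$ | $2^{21}\cdot3^4\cdot5\cdot7^2\cdot31\cdot127$ | 127 | 5 |
| $O_{10}^+(2)$ | $2^{20}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$ | 31 | 7 |
| $O_{12}^+(2)$ | $2^{30}\cdot3^8\cdot5^2\cdot7^2\cdot11\cdot17\cdot31$ | 31 | 7 |
| $S_{10}(2)$ | $2^{25}\cdot3^6\cdot5^2\cdot7\cdot11\cdot17\cdot31$ | 31 | 7 |
| $S_{12}(2)$ | $2^{36}\cdot3^8\cdot5^3\cdot7^2\cdot11\cdot13\cdot17\cdot31$ | 13 | 11 |

In the first six rows $r$ is an isolated vertex. In $S_{12}(2)$ the only neighbour of 13 is 5, and 5 is nonadjacent to 11.

Let $K$ be the solvable radical of $G$. In each row $s\nmid r-1$, and no nontrivial power of $s$ dividing $|L|$ is congruent to 1 modulo $r$. If both $r$ and $s$ divided $|K|$, then a Hall $\{r,s\}$-subgroup of $K$ would be nilpotent, making them adjacent. If exactly one did, Lemma 1 would fail. So neither divides $|K|$. In particular $G$ is nonsolvable, and (Q2) applies.

Now apply Lemma 1 to $r$ and each remaining prime $t\ge5$. For $t=5$ in $S_{12}(2)$, use 11 in place of $r$. This shows that $K$ is a $\{2,3\}$-group. Lemma 1 also gives $|K|_3\equiv1\pmod r$.

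The simple groups of order dividing $|L|$ can be read off from [Z]. Their outer automorphism groups are $\{2,3\}$-groups, except for $L_2(32)$. That group cannot be $S$, because 7 divides $|\bar G|$. So $|L|/|S|$ has no prime divisor greater than 3.

By the same tables, either $S\cong L$, or $(L,S)$ is $(S_{10}(2),L_5(4))$ or $(S_{12}(2),L_6(4))$. In the last two cases $|L|_3/|S|_3$ is 3 or 9, and $|\operatorname{Out}S|_3$ is 1 or 3, respectively. Hence $|K|_3\in\{3,9\}$, contradicting $|K|_3\equiv1\pmod r$. So $G\cong L$. ∎

## 6. Alternating groups

By (Q1), we may assume $n\ge31$. Then $P>5n/6$ by [N], and $P$ is not the only prime in $(n/2,n]$.

If $n$ is exceptional, then (E1) and (E2) show that $A_t\times C_{n!/t!}$ has the same order and prime graph as $A_n$. For $t=n-1$ this is the construction of [MK, Mo].

Conversely, let $G\not\cong A_n$ have the same order and prime graph as $A_n$. Gorshkov and Staroletov [GS] proved that, for $n\ge19$, a group $G$ with $\Gamma(G)=\Gamma(A_n)$ has a normal subgroup $K$ such that

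* $A_t\le G/K\le\mathrm{Sym}_t$ for some $t$, and
* at most one prime greater than $n/2$ divides $|K|$.

Comparing orders gives $t<n$. Also $n!/t!$ equals $|K|$ or $2|K|$, so $K\neq1$.

*We have $t\ge P$.* Otherwise $P$ divides $|K|$. Another prime $r\in(n/2,P)$ then divides $|G:K|$, and $r\mid P-1$ by Lemma 1. This is impossible, since $r$ is odd and $r>(P-1)/2$. It follows also that $P\nmid|K|$.

*Every $s\in\pi(K)$ satisfies $\hat s\le n-P$.* Suppose instead that $s$ is nonadjacent to $P$. Let $Q$ be a Sylow $s$-subgroup of $K$, of order $s^b$. By the Frattini argument, $A_t$ is a composition factor of $N_G(Q)$. No element of order $P$ in $N_G(Q)$ centralizes the Frattini quotient of $Q$. Hence $A_t$ is a composition factor of a subgroup of $GL_b(s)$. Lemma 3(a) gives
$$b\ge(P-1)/2>5n/12-1/2.$$
On the other hand, $s^b$ divides $\binom nt(n-t)!$, and the $s$-part of $\binom nt$ is at most $n$. So
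$$b\le\log_2n+n-t-1<\log_2n+n/6-1.$$
These bounds are incompatible for $n\ge31$.

*Condition (E1) holds.* It remains to show that $\hat2=4\le n-P$. Otherwise the previous paragraph shows that $n-P=3$ and $K$ is a 3-group. Then $n=P+3$ is coprime to 3 and divides $2|K|$, which is absurd.

*Condition (E2) holds.* Two primes coprime to $n!/t!=|G|/|A_t|$ are adjacent in $\Gamma(G)$ exactly when they are adjacent in $\Gamma(A_t)$. Since $\Gamma(G)=\Gamma(A_n)$, this is (E2).

So $n$ is exceptional. The groups $S_{2n}(q)$ and $O_{2n+1}(q)$ have the same order and prime graph [VV], and they are nonisomorphic for $q$ odd and $n\ge3$. Together with (Q1) and Sections 4 and 5, this proves Theorem 1. ∎

*Proof of Theorem 2.* Let $n$ be odd. If $n-4$ is not prime and all prime divisors of $n$ are at most $n-P$, then $t=n-1$ satisfies (E1) and (E2).

Conversely, let $n$ be odd and exceptional. Condition (E1) gives the bound on the prime divisors of $n$. Suppose that $n-4$ is prime. Then $P=n-4$ and $n$ is a power of 3. Condition (E2) for the pair $\{2,P\}$ forces $n!/t!$ to be even, so $t\le n-2$. By (E1), $n-1$ is a power of 2. This is impossible for a power of 3 greater than 9.

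Finally, let $n$ be even and exceptional, and let $n=r+s$ with primes $r<s$. By (E2), one of them divides $n!/t!$. By (E1), $r\le n-P$. So $s=P$, and the representation is unique. ∎
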